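\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Csa}{\mathcal C^{\sa}}
\newcommand{\CF}{\mathcal{CF}^{\sa}}
\newcommand{\FU}{{}_{\mathcal F}\mathcal U}
\newcommand{\Ui}{\mathcal U_{\mathrm{inj}}}
\newcommand{\Uo}{\mathcal U^{\circ}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\dist}{dist}
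\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The topological type of unbounded Fredholm operators]
{The Topological Type of the Space of Unbounded Self-Adjoint Fredholm Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58J30; Secondary: 47A53, 46L10, 57N20, 19K56}

\begin{abstract}
We determine, up to homeomorphism, the space of unbounded self-adjoint Fredholm operators in a separable Hilbert space with the gap topology. It is a Hilbert manifold, and it is homeomorphic to the Atiyah--Singer classifying space of bounded operators. More generally, for an arbitrary von Neumann algebra and an arbitrary closed ideal, we decide exactly when the Cayley transform of the affiliated self-adjoint Fredholm operators is a homotopy equivalence, when these operators form a manifold, and when the Cayley transform is homotopic to a homeomorphism. As an application, real-valued spectral flow classifies the gap continuous loops in a factor of type $\mathrm{II}_\infty$.
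\end{abstract}

\maketitle

\section*{Introduction}

This paper identifies the topological space $\CF$ of self-adjoint, possibly unbounded, Fredholm operators with the gap metric, first studied from the viewpoint of spectral flow by Booss-Bavnbek, Lesch and Phillips \cite{BLP}. They observed that the Cayley transform
\[
\kappa(T)=(T-i)(T+i)^{-1}
\]
embeds $\CF$ into the space $\FU$ of unitaries $U$ with $I+U$ Fredholm. Their Theorem 1.10 says that $\CF$ is path-connected and has dense image. They asked whether spectral flow is injective on $\pi_1(\CF)$, and whether $\CF$ classifies $K^1$.

Joachim \cite{Joa} answered both questions affirmatively, in the wider setting of regular operators on standard Hilbert $C^*$-modules. Prokhorova \cite[Theorem C]{Pro} then proved that $\kappa:\CF\to\FU$ is itself a homotopy equivalence. She proved the same for the inclusion into $\CF$ of the non-trivial component $\mathcal F^{\sa}_*$ of the bounded self-adjoint Fredholm operators, the classifying space of Atiyah and Singer \cite{AS}. See also \cite[Chapter 8]{DSW}. These are the strongest earlier results known to us. We go beyond them in two directions.

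First, we pass from homotopy type to homeomorphism type. The image of $\kappa$ is neither open nor closed, and the Banach charts of $\FU$ give no charts of $\CF$ at unbounded operators. Nevertheless $\CF$ is a manifold modelled on the Hilbert space $\ell^2(\cc)$ whose dimension is the continuum. We obtain homeomorphisms
\[
\CF\;\cong\;\FU\;\cong\;\mathcal F^{\sa}_*\;\cong\;\cU_{\cK}\times\ell^2(\cc),
\]
where $\cU_\cK$ is the group of unitaries congruent to $I$ modulo compact operators. The space of all self-adjoint operators is homeomorphic to $\ell^2(\cc)$.

Second, we replace the bounded and the compact operators by any von Neumann algebra $N$ and any closed ideal $J$, and we find necessary and sufficient conditions (Theorem \ref{t:main}). The Cayley transform is a homotopy equivalence exactly when $N$ has no finite-dimensional summand. Its domain is a manifold exactly when $N$ is $\sigma$-finite and has only finitely many type I factors as summands. In particular, both questions of \cite{BLP} have affirmative counterparts for Breuer--Fredholm operators in a $\mathrm{II}_\infty$ factor. There Perera \cite{Per} treated bounded operators, and Wahl \cite{Wah} defined the spectral flow of gap continuous paths. This case is not contained in Joachim's theorem, because an affiliated operator need not be a regular multiplier of $J$; see the end of \cite[Section 2]{Wah}.

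The analytic problem is to remove the eigenvalue $1$ from a whole family of unitaries at once. In an algebra without minimal projections we use a random perturbation, combining spectral averaging, as in Wegner's estimate \cite{Weg}, with a variance bound. In type I factors we use congruences by injective non-invertible operators, a device related to the arguments in \cite{Pro,DSW}, together with von Neumann's observation that two dense operator ranges can meet only in zero (see \cite{FW}). The manifold structure then comes from Toru\'nczyk's characterization of Hilbert manifolds. Our homeomorphisms are therefore not explicit.

\subsection*{Notations}
Throughout, $N\ne0$ is a von Neumann algebra on a complex Hilbert space $H$, and $J$ is a norm-closed two-sided ideal. We allow $J=0$ and $J=N$. Put
\begin{align*}
\Csa(N)&=\{\text{self-adjoint operators affiliated with }N\},\\
\CF(N,J)&=\{T\in\Csa(N)\mid T(I+T^2)^{-1/2}\text{ is invertible modulo }J\},\\
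\cU(N)&=\{\text{unitaries of }N\},\\
\Ui(N)&=\{U\in\cU(N)\mid I-U\text{ is injective}\},\\
\FU(N,J)&=\{U\in\cU(N)\mid I+U\text{ is invertible modulo }J\},\\
\cU_J&=\{U\in\cU(N)\mid I-U\in J\}.
\end{align*}
The first two spaces carry the gap topology and the others the norm topology. For $J=N$ the invertibility conditions are empty. We drop $N$ and $J$ when they are clear. We write $N^{\sa}$ for the self-adjoint part of $N$, $\T$ for the unit circle, and $\|\cdot\|_{\ess}$ for the norm in the Calkin algebra. An algebra is \emph{diffuse} if it has no minimal projection. A \emph{manifold} is a metrizable space locally homeomorphic to a Banach space.

\section{The space of affiliated self-adjoint Fredholm operators}

\subsection{The Cayley picture and the main theorem}
By \cite[Theorem 1.1]{BLP}, whose proof does not use separability, $\kappa$ is a homeomorphism of $\Csa(N)$ onto $\Ui(N)$. The operator $I+\kappa(T)$ is the product of $2T(I+T^2)^{-1/2}$ and a unitary of $N$. So $\kappa$ identifies $\CF$ with the open subset $\FU\cap\Ui$ of $\Ui$.

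Consider two conditions on $N$.
\begin{itemize}
\item[(H)] $N$ has no non-zero finite-dimensional direct summand.
\item[(M)] $N$ is $\sigma$-finite, and only finitely many of its direct summands are factors of type I.
\end{itemize}
Both hold for every infinite-dimensional factor on a separable Hilbert space.

\begin{theorem}\label{t:main}
Let $N$ be a von Neumann algebra and $J$ a closed ideal.

\noindent(a) The map $\kappa:\CF(N,J)\to\FU(N,J)$ is a homotopy equivalence if and only if {\rm(H)} holds.

\noindent(b) The space $\CF(N,J)$ is a manifold if and only if {\rm(M)} holds. It is then modelled on $N^{\sa}$.

\noindent(c) The map $\kappa$ is homotopic to a homeomorphism of $\CF(N,J)$ onto $\FU(N,J)$ if and only if {\rm(H)} and {\rm(M)} both hold.
\end{theorem}

A finite direct sum decomposition of $N$ splits $J$ and turns all our spaces into products. Every $N$ is the direct sum of a diffuse algebra and a product $\prod_\lambda\cB(H_\lambda)$, and we treat the two parts separately. Membership in $\Ui$ does not depend on the representation of $N$, so we let the second part act on $\bigoplus_\lambda H_\lambda$.

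\begin{lemma}\label{l:usc}
Let $\varphi$ be a faithful normal state of $N$, and let $e(U)$ be the projection onto $\ker(I-U)$. Then $U\mapsto\varphi(e(U))$ is upper semicontinuous. Hence $\Ui$ is a $G_\delta$ in $\cU$, and is completely metrizable.
\end{lemma}

\begin{proof}
The functions
\begin{equation}\label{e:fejer}
f_m(z)=\frac{|1+z+\dots+z^{m-1}|^2}{m^2}=\frac1m\sum_{|k|<m}\Bigl(1-\frac{|k|}m\Bigr)z^k,\qquad z\in\T,
\end{equation}
take values in $[0,1]$, equal $1$ at $z=1$, and tend to $0$ elsewhere. Thus $\varphi(e(U))=\inf_m\varphi(f_m(U))$.
\end{proof}

\subsection{Tools from infinite-dimensional topology}
We use the following published results. ANR means absolute neighbourhood retract for metrizable spaces.

\smallskip\noindent(T1) \cite{Hu} Manifolds and open subsets of ANRs are ANRs. A weak homotopy equivalence between ANRs is a homotopy equivalence. By Hanner's criterion, a metrizable space $X$ is an ANR if, for every open cover $\cV$, there are an ANR $Z$ and maps $X\to Z\to X$ whose composite is joined to the identity by a homotopy with each track inside a member of $\cV$.

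\smallskip\noindent(T2) \cite{Tor1} A set $S\subset X$ is \emph{locally homotopy negligible} if $O\setminus S\hookrightarrow O$ is a weak homotopy equivalence for every open $O\subset X$. If so, and if $X$ is an ANR, then $X\setminus S$ is an ANR.

\smallskip\noindent(T3) \cite{Tor2} Every Banach space is homeomorphic to a Hilbert space. A connected, completely metrizable ANR $X$ of infinite density $\tau$ is an $\ell^2(\tau)$-manifold if the following hold for every open cover $\cV$ (for this formulation see \cite{BR}).
\begin{itemize}
\item[(D)] For each $n$ and each family of maps $f_\alpha:[0,1]^n\to X$, $\alpha<\tau$, there are maps $g_\alpha$, $\cV$-close to $f_\alpha$, whose images form a discrete family.
\item[(L)] There is a sequence of maps $X\to X$, $\cV$-close to the identity, whose images form a locally finite family.
\end{itemize}

\smallskip\noindent(T4) \cite{Cut,Cha} In an $\ell^2(\tau)$-manifold $X$, with $\tau$ infinite, the complement of a countable union of closed locally homotopy negligible sets is homeomorphic to $X$.

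\smallskip\noindent(T5) \cite{HS} A homotopy equivalence between $\ell^2(\tau)$-manifolds, with $\tau$ infinite, is homotopic to a homeomorphism.

\smallskip
We say that $X_0$ \emph{absorbs compact sets} in the metric space $X\supset X_0$ if, for every compact $K\subset X$ and every $\delta>0$, there is a homotopy $g_t:K\to X$, starting at the inclusion and moving points by at most $\delta$, such that
\[
g_t(K\cap X_0)\subset X_0\quad(0\le t\le1),\qquad g_1(K)\subset X_0 .
\]
Then $X\setminus X_0$ is locally homotopy negligible. To see this, take for $K$ the image of a map $(D^n,S^{n-1})\to(O,O\cap X_0)$, and take $\delta$ small.

If $\cV$ is an open cover of an open subset $O$ of a metric space $X$, its \emph{gauge} is
\[
\eps(x)=\tfrac12\sup_{V\in\cV}\min\{1,\dist(x,X\setminus V)\},\qquad x\in O.
\]
This function is positive and $1$-Lipschitz, and the closed ball of radius $\eps(x)$ about $x$ lies in a member of $\cV$.

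\subsection{The necessity of the conditions}

\begin{prop}\label{p:nec}
(a) If {\rm(H)} fails, $\kappa$ is not a weak homotopy equivalence.

\noindent(b) If infinitely many direct summands of $N$ are type {\rm I} factors, $\CF$ is not locally connected.

\noindent(c) If $N$ is not $\sigma$-finite, $\CF$ is not completely metrizable.
\end{prop}

\begin{proof}
(a) By the product decomposition we may take $N=M_n(\mathbb C)$. For $J=0$, the space $\CF$ of invertible Hermitian matrices is disconnected, whereas $\FU$ is contractible. For $J=N$, the space $\CF$ is contractible, whereas $\FU=U(n)$ is not simply connected.

(b) We adapt Fuglede's example, as presented in \cite{BLP}. Let $z_1,z_2,\dots$ be the units of distinct type I factor summands, and let $e_n\le z_n$ be minimal projections. The operators
\[
T=I+\sum_n ne_n,\qquad T_n=T-2(n+1)e_n
\]
are invertible, and $T_n\to T$ in the gap topology. Let $O$ be the set of $U\in\FU\cap\Ui$ with $\|U-\kappa(T)\|<1/4$. We have $\kappa(T)z_n=-i(z_n-e_n)+\kappa(n+1)e_n$. So, for large $n$ and all $U\in O$, the spectrum of $Uz_n$ within distance $1/2$ of $1$ consists of one simple eigenvalue. It depends continuously on $U$ and never equals $1$. The sign of its imaginary part is therefore locally constant on $O$. This sign differs at $\kappa(T)$ and $\kappa(T_n)$. Hence $O$ contains no connected neighbourhood of $\kappa(T)$.

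(c) Choose $\Gamma\subset[0,1]$ of cardinality $\aleph_1$ which is not an $F_\sigma$. If $\aleph_1<\cc$, any set of that cardinality will do; otherwise note that there are only $\cc$ sets of type $F_\sigma$. Write $I=\sum_{\gamma\in\Gamma}q_\gamma$ with non-zero orthogonal projections $q_\gamma\in N$, and put $A=\sum\gamma q_\gamma$. The path $t\mapsto e^{i(A-t)}$, $0\le t\le1$, lies in $\FU$, and it lies in $\Ui$ exactly for $t\notin\Gamma$. So $\FU\cap\Ui$ is not a $G_\delta$ in $\cU$.
\end{proof}

Manifolds are locally connected and completely metrizable, and $\FU$ is always a manifold. This proves all three ``only if'' statements of Theorem \ref{t:main}.

\section{Removing the eigenvalue $1$}

\subsection{Diffuse algebras}

\begin{prop}\label{p:diffuse}
Let $N$ be diffuse and $K\subset\cU(N)$ compact. There is $A\in N^{\sa}$ with $\|A\|\le1$ such that $Ue^{itA}\in\Ui$ for all $U\in K$ and all $0<t\le1$.
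\end{prop}

\begin{proof}
\emph{Reduction to the $\sigma$-finite case.} Let $G$ be the group generated by a countable dense subset of $K$. Every non-zero projection $q\in N$ commuting with $K$ dominates a non-zero $\sigma$-finite projection $p$. It then also dominates $\bigvee_{g\in G}gpg^*$, which is $\sigma$-finite and commutes with $K$. By maximality, $I$ is an orthogonal sum of $\sigma$-finite projections commuting with $K$. We can construct $A$ in each corner separately, so we assume that $N$ is $\sigma$-finite.

By \cite[Lemma 2.1]{HU}, which rests on work of Connes, Haagerup and St{\o}rmer, $N$ has a faithful normal state $\varphi$ with diffuse centralizer. A maximal abelian subalgebra $\cA$ of the centralizer is diffuse, and $\varphi(ay)=\varphi(ya)$ for $a\in\cA$, $y\in N$. For $0<\eps<1$ let
\[
G_\eps=\{A\in\cA^{\sa}\mid \varphi(e(Ue^{itA}))<\eps\text{ for all }U\in K,\ \eps\le t\le1\}.
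\]
This set is open by Lemma \ref{l:usc} and compactness. By Baire's theorem it suffices to prove that it is dense.

Fix $A_0\in\cA^{\sa}$ and $0<\eta<1$. Put $K'=\{Ue^{itA_0}\mid U\in K,\ 0\le t\le1\}$. Write $I=p_1+\dots+p_n$ with projections $p_j\in\cA$ such that $\varphi(p_j)=1/n$. Let $a=\sum a_jp_j$, where the $a_j$ are independent and uniformly distributed in $[0,\eta]$. For $(W,t)\in K'\times[\eps,1]$ consider, with $f_m$ from \eqref{e:fejer},
\[
\Phi_{W,t}=\varphi\bigl(f_m(We^{ita})\bigr)\ \ge\ \varphi\bigl(e(We^{ita})\bigr).
\]

\emph{The mean.} We have $\varphi(y)=\sum_j\varphi(p_jyp_j)$ for all $y\in N$. Fix $j$ and all $a_l$ with $l\ne j$, and put $V(w)=wp_j+\sum_{l\ne j}e^{ita_l}p_l$ for $w\in\T$. For $k\ge1$, the operator $(WV(w))^kp_j$ is a polynomial in $w$ without constant term. So the non-negative function $\varphi(p_jf_m(WV(w))p_j)$ has mean $\varphi(p_j)/m$ over $\T$. The variable $e^{ita_j}$ is uniformly distributed on an arc of length at least $\eps\eta$. Summing over $j$ gives
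\[
\mathbb E\,\Phi_{W,t}\le\frac{2\pi}{\eps\eta m}.
\]
We fix $m$ so that this bound, which is independent of $n$, is less than $\eps/3$.

\emph{The variance.} Fix $(W,t)$ and $1\le k<m$, and put $V=e^{ita}$. Let $V_j$ arise from $V$ by replacing $a_j$ with an independent copy. Then $V_j-V=\zeta_jp_j$ with $|\zeta_j|\le2$, and
\[
\Delta_j:=\varphi\bigl((WV_j)^k-(WV)^k\bigr)=\zeta_j\sum_{l=0}^{k-1}\varphi(y_{jl}\,p_j\,z_l),
\]
where $y_{jl}=(WV_j)^lW$ and $z_l=(WV)^{k-1-l}$.

Let $\omega(s)$ be the supremum of $\varphi(WpW^*)$ over all projections $p\in N$ with $\varphi(p)\le s$. Since $\varphi$ is faithful and normal, $\omega(s)\to0$ as $s\to0$. Conjugation by $V_j$ preserves $\varphi$. Hence
\[
\varphi(y_{jl}p_jy_{jl}^*)\le\theta_n:=\max_{1\le\nu\le m}\omega^{\circ\nu}(1/n),\qquad\text{and}\qquad\theta_n\to0,
\]
where $\omega^{\circ\nu}$ denotes the $\nu$-th iterate. By the Cauchy--Schwarz inequality,
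\[
\sum_j|\Delta_j|^2\le4k\sum_l\sum_j\theta_n\,\varphi(z_l^*p_jz_l)=4k^2\theta_n .
\]
The Efron--Stein inequality \cite{Ste} bounds the variance of $\varphi((WV)^k)$ by $\frac12\sum_j\mathbb E|\Delta_j|^2$. So the variance of $\Phi_{W,t}$ tends to $0$ as $n\to\infty$.

\emph{Conclusion.} The function $(W,t)\mapsto\Phi_{W,t}$ is $m$-Lipschitz for the sum metric, whatever $n$ and $a$ are. Choose a finite $\eps/(3m)$-net in $K'\times[\eps,1]$. By Chebyshev's inequality, for large $n$ some $a$ has $\Phi_{W,t}<2\eps/3$ on this net. Then $\Phi_{W,t}<\eps$ everywhere. As $a$ commutes with $A_0$, we get $A_0+a\in G_\eps$, and $\|a\|\le\eta$.
\end{proof}

\begin{cor}\label{c:diffuse}
If $N$ is diffuse, $\kappa:\CF\to\FU$ is a homotopy equivalence. If $N$ is also $\sigma$-finite, $\Csa(N)$ is homeomorphic to $\cU(N)$.
\end{cor}

\begin{proof}
The homotopies $U\mapsto Ue^{i\delta tA}$ show that $\Ui$ absorbs compact sets in $\cU$. The first claim follows from (T2) and (T1). In the $\sigma$-finite case, the same homotopies show that the closed sets $\{U\mid\varphi(e(U))\ge1/n\}$ are locally homotopy negligible. Their union is $\cU\setminus\Ui$, so (T3) and (T4) give the second claim.
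\end{proof}

\subsection{Translations and congruences}
For $U\in\cU(N)$ we always write
\[
P=I+U,\qquad Q=i(I-U).
\]
Then $P^*Q$ is self-adjoint, $P+iQ=2U$, and $P-iQ=2I$. Formally, $S=QP^{-1}$ equals $-T^{-1}$ when $U=\kappa(T)$. The next two lemmas give a meaning to $S+A$ and to $(I-E)S(I-E)$, even when $P$ is not injective.

\begin{lemma}\label{l:trans}
For $A\in N^{\sa}$ the operator $L=2-iAP$ is invertible, and
\[
U[A]:=(2U+iAP)L^{-1}
\]
is a unitary depending continuously on $(U,A)$. It satisfies
\begin{gather}
I+U[A]=2PL^{-1},\qquad i(I-U[A])=2(Q+AP)L^{-1},\label{e:trans}\\
U[A]-U=\tfrac i2(I+U)A(I+U[A]).\label{e:diff}
\end{gather}
\end{lemma}

\begin{proof}
Put $Q_A=Q+AP$. Since $P^*Q_A$ is self-adjoint,
\[
\|(P\pm iQ_A)\psi\|^2=\|P\psi\|^2+\|Q_A\psi\|^2 .
\]
Since $2\psi=P\psi-iQ_A\psi+iAP\psi$, the operators $P\pm iQ_{tA}$, $0\le t\le1$, are uniformly bounded below. They are invertible for $t=0$, hence for $t=1$. Thus $U[A]=(P+iQ_A)(P-iQ_A)^{-1}$ is unitary. The identities follow by substitution.
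\end{proof}

In particular $\|U[A]-U\|\le2\|A\|$, and $U\mapsto U[A]$ preserves $\FU$. We also need the dual operation $U\langle A\rangle:=-\bigl((-U)[A]\bigr)$, which corresponds to $T\mapsto T+A$. For it we have
\begin{gather}
I-U\langle A\rangle=(I-U)\bigl(I-\tfrac i2A(I-U)\bigr)^{-1},\label{e:dual}\\
U\langle A\rangle-U=-\tfrac i2(I-U)A(I-U\langle A\rangle).\label{e:dualdiff}
\end{gather}
So it preserves $\Ui$, and it too moves points by at most $2\|A\|$.

\begin{lemma}\label{l:cong}
Let $Y,c\in N$, with $0\le c\le I$ and with $W=PY$ a contraction. Put
\[
E=WcW^*,\qquad F=QYcW^*,\qquad A=A(U,Y,c):=EF-F-F^*.
\]
Then $A$ is self-adjoint, $\|A\|\le3\|QY\|$, and
\begin{equation}\label{e:cong}
Q+AP=(I-E)\,Q\,G,\qquad G:=I-YcW^*P .
\end{equation}
(a) If $I-c$ is injective, so are $I-E$ and $G$.

\noindent(b) If $\|c\|<1$, then $I-E$ and $G$ are invertible.
\end{lemma}

\begin{proof}
Self-adjointness of $P^*Q$ shows that $EF=Wc(Y^*P^*QY)cW^*$ is self-adjoint and that $F^*P=EQ$. Therefore $Q+AP=(I-E)(Q-FP)$, which is \eqref{e:cong}. The norm bound is immediate.

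(a) Write $I-E=(I-WW^*)+W(I-c)W^*$, a sum of positive operators. If $(I-E)\psi=0$, then $W^*\psi=0$, so $\psi=E\psi=0$. Next, $PG=(I-E)P$. So $G\psi=0$ gives $P\psi=0$, and then $\psi=G\psi=0$.

(b) Here $\|E\|<1$. Also $I-xy$ is invertible whenever $I-yx$ is; take $x=YcW^*$ and $y=P$.
\end{proof}

For the rest of this section let $N=\prod_\lambda\cB(H_\lambda)$, with every $H_\lambda$ infinite-dimensional. We fix injective operators $b,C\in N$ with
\begin{equation}\label{e:disjoint}
0\le b\le I,\qquad\|C\|\le1,\qquad\ran b\cap\ran C=\{0\}.
\end{equation}
To construct them, identify $H_\lambda$ with $L^2(\T;H_\lambda)$. Let $b$ be multiplication by $\exp(-1/|1-z|)$, and let $C$ multiply the $n$-th Fourier coefficient by $e^{-|n|}$. The range of $C$ consists of real analytic functions. A non-zero such function vanishes to at most finite order at $z=1$, so it is not in the range of $b$.

\begin{lemma}\label{l:theta}
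Suppose that $W=PY$ is an isometry, and let $\mu>0$. Put $B=I-W(I-b)W^*$ and $D=WCB+BC^*W^*$. For $0\le t\le2$ define
\[
\Theta(U,Y,\mu,t)=U\bigl[A\bigl(U,Y,\min\{t,1\}(I-b)\bigr)+\mu\max\{t-1,0\}D\bigr].
\]
(a) $\Theta$ is continuous, equals $U$ at $t=0$, and satisfies $\|\Theta-U\|\le6\|QY\|+4\mu$.

\noindent(b) $\Theta\in\Ui$ if $U\in\Ui$ or if $t>1$.

\noindent(c) At $t=1$ the range of $I-\Theta$ has infinite codimension.
\end{lemma}

\begin{proof}
Part (a) is clear. For $t\le1$, part (b) follows from \eqref{e:trans} and Lemma \ref{l:cong}(a).

Let $A=A(U,Y,I-b)$. By \eqref{e:cong}, $\ran(Q+AP)\subset\ran B$. Moreover $B$ is injective and $W^*B=bW^*$. Suppose that $(Q+AP+mDP)\psi=0$ with $m>0$. Then $WCBP\psi\in\ran B$, and applying $W^*$ gives $CBP\psi\in\ran b$. By \eqref{e:disjoint} and injectivity, $P\psi=0$. The equation now reads $Q\psi=0$, so $\psi=0$. This proves (b) for $t>1$.

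Finally, $W^*$ is onto and maps $\ran B$ onto $\ran b$, which has infinite codimension by \eqref{e:disjoint}. This gives (c).
\end{proof}

\subsection{Products of type I factors}

\begin{prop}\label{p:atomic}
Let $N=\prod_\lambda\cB(H_\lambda)$ with every $H_\lambda$ infinite-dimensional. There is a homotopy $g_t:\FU\to\FU$ which starts at the identity, preserves $\FU\cap\Ui$, and ends with a map into $\FU\cap\Ui$.
\end{prop}

\begin{proof}
For $V\in N$ consider the open set
\[
O_V=\{U\in\FU\mid P^*V\text{ is bounded below}\},
\]
and put $X'=\bigcup_VO_V$. We deform $\FU$ into $X'$, and then $X'$ into $\FU\cap\Ui$. Both deformations will preserve $\Ui$.

\emph{First step.} The operators whose closed range has Hilbert dimension less than $\dim H_\lambda$ form a proper ideal of $\cB(H_\lambda)$. Let $\pi_\lambda$ be the map from $N$ onto the quotient of $\cB(H_\lambda)$ by the closure of this ideal. If $\inf_\lambda\|\pi_\lambda(P)\|>\delta>0$, the spectral projection of $|P|$ for $[\delta,2]$ has full dimension in every $H_\lambda$. It is then the range projection of an isometry $V\in N$, and $U\in O_V$.

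Choose mutually orthogonal projections $\Pi_1,\Pi_2,\ldots\in N$, each equivalent to $I$. Choose a continuous $\eta:\FU\to(0,1/16]$ such that $\FU$ contains the closed ball in $\cU$ of radius $2\eta(U)$ about $U$. The functions
\[
\gamma_{n,\lambda}(U)=\|\pi_\lambda(\Pi_n(I+U)\Pi_n)\|/\eta(U)
\]
form an equicontinuous family. By Stone's theorem, every open cover of a metric space has a locally finite, $\sigma$-discrete open refinement. Hence there are non-zero continuous functions $\rho_\alpha:\FU\to[0,1]$ and labels $n(\alpha)\in\mathbb N$ with these properties:
\begin{itemize}
\item the supports form a locally finite family, and $\max_\alpha\rho_\alpha=1$;
\item distinct functions with the same label have disjoint supports;
\item every $\gamma_{n,\lambda}$ oscillates by less than $1/2$ on each support.
\end{itemize}
Pick $U_\alpha\in\supp\rho_\alpha$. Let $z_\alpha$ be the central projection onto the sum of those $H_\lambda$ for which $\gamma_{n(\alpha),\lambda}(U_\alpha)<1$. Put
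\[
A(U)=\eta(U)\sum_\alpha\rho_\alpha(U)\,z_\alpha\Pi_{n(\alpha)} .
\]
This is continuous, and $\|A(U)\|\le\eta(U)$. So $U\langle tA(U)\rangle$, $0\le t\le1$, is a homotopy in $\FU$ preserving $\Ui$. We claim that $U'=U\langle A(U)\rangle$ satisfies $\|\pi_\lambda(I+U')\|\ge\eta(U)/4$ for all $\lambda$, so that $U'\in X'$.

Suppose this fails for some $\lambda$. Write $\eta=\eta(U)$, and let $p,p',a$ be the images of $I+U$, $I+U'$, $A(U)$ under $\pi_\lambda$. Then $\|p'\|<\eta/4$ and $\|p\|\le3\eta$. By \eqref{e:dualdiff}, $p=p'+\frac i2(2-p)a(2-p')$, whence
\[
\|p-2ia\|\le\eta/4+4\eta^2\le\eta/2 .
\]
Choose $\alpha$ with $\rho_\alpha(U)=1$, and compress this inequality by $\Pi_n$, where $n=n(\alpha)$. If $\gamma_{n,\lambda}(U_\alpha)<1$ we get $\gamma_{n,\lambda}(U)\ge3/2$. Otherwise we get $\gamma_{n,\lambda}(U)\le1/2$. Both contradict the bound on the oscillation.

\emph{Second step.} For $U\in O_V$ the operator $PP^*V$ is bounded below. With $Y=P^*V\,|PP^*V|^{-1}$, the operator $PY$ is an isometry. Put $\Theta_V(U,t)=\Theta(U,Y,1,t)$. The essential point is that, by the first identity in \eqref{e:trans}, every operation $U\mapsto U[A]$ preserves every set $O_{V'}$. So the maps $\Theta_V$ for different $V$ can be composed.

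Choose a new family of continuous functions $\rho_\alpha:X'\to[0,1]$ with $\max_\alpha\rho_\alpha=1$ and with locally finite closed supports $\supp\rho_\alpha\subset O_{V_\alpha}$. Order the indices linearly. Given $U\in X'$ and $t\in[0,1]$, apply to $U$, in this order, the finitely many maps
\[
\Theta_{V_\alpha}\bigl(\,\cdot\,,2t\rho_\alpha(U)\bigr)\qquad\text{with }U\in\supp\rho_\alpha .
\]
Here $\rho_\alpha$ is always evaluated at the original $U$. The result is continuous in $(U,t)$, because the supports are locally finite and a map with parameter $0$ is the identity. By Lemma \ref{l:theta}(b), each of these maps preserves $\Ui$, and at $t=1$ at least one of them takes values in $\Ui$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Under (H), $N$ is the direct sum of a diffuse algebra and an algebra as in Proposition \ref{p:atomic}. Corollary \ref{c:diffuse} applies to the first. For the second, $g_1$ is a homotopy inverse of the inclusion $\FU\cap\Ui\hookrightarrow\FU$.
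\end{proof}

\section{The manifold structure}

Until the last proof of this section, $N=\cB(H)$ with $H$ separable and infinite-dimensional. The deformation of Proposition \ref{p:atomic} is not small, and it cannot be made so: spectral flow through an isolated eigenvalue $1$ of finite multiplicity survives small perturbations. We therefore work in
\[
\Uo=\{U\in\cU\mid I-U\text{ is invertible or is not Fredholm}\}.
\]
This set contains $\Ui$, because an injective normal Fredholm operator is invertible.

For $0<r\le1/2$ and $z\in\T$ put
\[
h_r(z)=\min\{1,\max\{0,2-|1-z|/r\}\},\qquad\tilde h_r(z)=h_r(z)/(1+z),
\]
with $\tilde h_r(-1)=0$. Thus $h_r=1$ for $|1-z|\le r$, and $h_r=0$ for $|1-z|\ge2r$. On the support of $h_r$ we have
\begin{equation}\label{e:tan}
|1-z|/|1+z|\le2r/\sqrt3 .
\end{equation}
Abbreviate $A_r(U,c)=A(U,\tilde h_r(U),c)$. Here $W=h_r(U)$, and $\|A_r(U,c)\|\le2\sqrt3\,r$.

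\subsection{The ANR property}

\begin{prop}\label{p:anr}
$\Uo$ is an ANR.
\end{prop}

\begin{proof}
Let a cover of $\Uo$ by open subsets of $\cU$ be given, with union $O$ and gauge $\eps$. For $U\in O$ put $r=\eps(U)/8$ and $\rho(U)=\|h_{r/2}(U)\|_{\ess}$. The function $\rho$ is continuous, and it equals $1$ if $I-U$ is not Fredholm. So
\[
Z=\{U\in O\mid\rho(U)>1/2\text{ or }I-U\text{ is invertible}\}
\]
is open in $\cU$ and contains $\Uo$. Put $\Psi(U,t)=U[A_r(U,tI)]$. This is within $7r\le\eps(U)$ of $U$.

For $t<1$, Lemma \ref{l:cong}(b) shows that $\Psi(U,t)\in\Uo$ whenever $U\in\Uo$. For $t=1$ we have $I-E=I-h_r(U)^2$, so $h_{r/2}(U)$ annihilates the range of $I-\Psi(U,1)$. Hence $\Psi(U,1)\in\Uo$ whenever $\rho(U)>0$.

With $t(U)=\min\{1,2\rho(U)\}$, it follows that $U\mapsto\Psi(U,t(U))$ maps $Z$ into $\Uo$, and that $\Psi(U,st(U))$, $0\le s\le1$, is a homotopy within $\Uo$. Hanner's criterion (T1) applies.
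\end{proof}

\begin{prop}\label{p:absorb}
$\Ui$ absorbs compact sets in $\Uo$. Consequently $\Ui$ is a completely metrizable ANR.
\end{prop}

\begin{proof}
Let $K\subset\Uo$ be compact, and let $0<r\le1/2$. Let $K_0$ be the closed set of those $U\in K$ for which $I-U$ is not Fredholm. Then $K\setminus K_0\subset\Ui$, and we may assume $K_0\neq\emptyset$. We first construct one bounded operator $V$ such that $h_r(U)V$ is bounded below for all $U\in K_0$.

Choose $U_1,\dots,U_m\in K_0$ such that every $h_r(U)$, $U\in K_0$, is within $1/4$ of some $h_r(U_j)$. Choose orthonormal vectors $w_1,w_2,\dots$ inductively, so that
\begin{align*}
\|h_r(U_j)w_l\|&\ge3/4&&\text{if }l\equiv j\pmod m,\\
|\langle h_r(U)^2w_{l'},w_l\rangle|&\le2^{-l-l'-3}&&\text{if }l'<l\text{ and }U\in K_0 .
\end{align*}
This is possible because $\|h_r(U_j)\|_{\ess}=1$, and because a weakly null sequence tends to zero uniformly against a compact set of vectors. For an orthonormal basis $(e_n)_{n\ge1}$ put $Ve_n=\sum_{j=1}^mw_{(n-1)m+j}$. In the expansion of $\|h_r(U)V\psi\|^2$, the diagonal terms contribute at least $\|\psi\|^2/4$. The other terms contribute at most $\|\psi\|^2/8$ in absolute value. So $V$ is as required.

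On the open set where $h_r(U)V$ is bounded below, put
\[
Y=\tilde h_r(U)V\,|h_r(U)V|^{-1}.
\]
Then $PY$ is an isometry, and $\|QY\|\le2r/\sqrt3$ by \eqref{e:tan}. Let $\rho:K\to[0,1]$ be continuous, equal to $1$ on $K_0$, and supported in this open set. Define
\[
g_t(U)=\Theta(U,Y,r,2t\rho(U)),
\]
with $g_t(U)=U$ off the support of $\rho$. This homotopy moves points by at most $11r$. It stays in $\Uo$: use Lemma \ref{l:cong}(b), Lemma \ref{l:theta}(c) or Lemma \ref{l:theta}(b), according as $2t\rho(U)$ is less than, equal to or greater than $1$. By Lemma \ref{l:theta}(b) it preserves $\Ui$, and $g_1(K)\subset\Ui$.

The last assertion follows from Proposition \ref{p:anr}, (T2) and Lemma \ref{l:usc}.
\end{proof}

\subsection{Separating families}

\begin{lemma}\label{l:norming}
Let $\cA\subset\cB(H)$ be a separable unital $C^*$-algebra. There are mutually orthogonal projections $\Pi_1,\Pi_2,\dots$ such that $\|\Pi_jy\Pi_j\|_{\ess}=\|y\|_{\ess}$ for all $j$ and all $y\in\cA^{\sa}$.
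\end{lemma}

\begin{proof}
Let $(y_k)$ be dense in $\cA^{\sa}$. Choose orthonormal vectors $e_{jkl}$, one at a time, with $|\langle y_ke_{jkl},e_{jkl}\rangle|\ge\|y_k\|_{\ess}-1/l$. Let $\Pi_j$ project onto the closed span of $\{e_{jkl}\mid k,l\in\mathbb N\}$.
\end{proof}

\begin{prop}\label{p:separate}
Let $f:[0,1]^n\to\Ui$ and $r:[0,1]^n\to(0,1/2]$ be continuous. There are continuous maps $g^\sigma:[0,1]^n\to\Ui$, $\sigma\in\R$, such that for all $x$ and all $\sigma\ne\sigma'$,
\[
\|g^\sigma(x)-f(x)\|\le13r(x),\qquad\|g^\sigma(x)-g^{\sigma'}(x)\|\ge r(x)^3/120 .
\]
\end{prop}

\begin{proof}
We first move $f$ away from the operators with compact resolvent. Take projections $\Pi_j$ from Lemma \ref{l:norming} for the algebra generated by the values of $f$. Put $\Pi=\Pi_1+\Pi_2$. With $U=f(x)$ and $r=r(x)$, let
\[
\nu=\|I-U\|_{\ess}/r,\quad t=\min\{1,\max\{0,3-3\nu\}\},\quad m=r\max\{0,\tfrac23-\nu\},
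\]
and define $f_1(x)=U[A_r(U,t\Pi)+m\Pi_1]$. Then $\|f_1(x)-U\|\le10r$. We claim that
\begin{equation}\label{e:thick}
f_1(x)\in\Uo,\qquad\|I-f_1(x)\|_{\ess}\ge r/4 .
\end{equation}

For $\nu\ge1$ we have $f_1(x)=U$, and the claim is clear. For $\nu<1$ we compute in the Calkin algebra. There $h_r(U)=I$ and $P$ is invertible. The element $s=QP^{-1}$ is self-adjoint, with $\|s\|\ge\nu r/2$. By \eqref{e:trans} and the definition of $A_r$, the corresponding element for $f_1(x)$ is
\[
s'=(I-t\Pi)s(I-t\Pi)+m\Pi_1 .
\]
If $t=1$, then $s'\Pi_2=0$, so $I-f_1(x)$ is not Fredholm. If $t<1$, then $m=0$, and $f_1(x)\in\Ui$ by Lemma \ref{l:cong}(b). Compressing by $\Pi_3$ gives $\|s'\|\ge\|s\|$. If $m>0$, then $t=1$, and compressing by $\Pi_1$ gives $\|s'\|\ge m$. So $\|s'\|\ge2r/9$. Since
\[
\|I-f_1(x)\|_{\ess}=2\|s'\|(1+\|s'\|^2)^{-1/2},
\]
the claim \eqref{e:thick} follows.

By Proposition \ref{p:absorb} there is a map $f_2$ into $\Ui$ within $\min r/20$ of $f_1$. Thus $R=I-f_2(x)$ satisfies $\|R\|_{\ess}\ge r/5$. Take new projections $\Pi_j$ from Lemma \ref{l:norming}, now for $f_2$. Let $(q_j)$ enumerate the rationals, and put
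\[
A_\sigma=\sum_{q_j<\sigma}\Pi_j,\qquad g^\sigma(x)=f_2(x)\langle r(x)A_\sigma\rangle .
\]
These maps take values in $\Ui$ and are within $13r$ of $f$. By \eqref{e:dual},
\[
g^{\sigma'}(x)-g^\sigma(x)=\tfrac{ir}2\,(I-\tfrac{ir}2RA_\sigma)^{-1}\,R(A_\sigma-A_{\sigma'})R\,(I-\tfrac{ir}2A_{\sigma'}R)^{-1}.
\]
The two operators inverted here have norm at most $3/2$. For $\sigma>\sigma'$, the difference $\Pi'=A_\sigma-A_{\sigma'}$ is a projection dominating some $\Pi_j$. As $R$ is normal,
\[
\|R\Pi'R\|=\|\Pi'R^*R\,\Pi'\|\ge\|\Pi_jR^*R\,\Pi_j\|_{\ess}=\|R\|_{\ess}^2\ge r^2/25 .
\]
Hence $\|g^\sigma(x)-g^{\sigma'}(x)\|\ge2r^3/225\ge r^3/120$.
\end{proof}

\subsection{Charts}

\begin{theorem}\label{t:BH}
For separable infinite-dimensional $H$, the space $\Csa(\cB(H))\cong\Ui$ is an $\ell^2(\cc)$-manifold.
\end{theorem}

\begin{proof}
Let $U_0\in\Ui$. If $U_0$ is scalar, it is an interior point of $\Ui$ in $\cU$. The space $\cU$ is modelled on $\cB(H)^{\sa}$, which has density $\cc$, so (T3) provides a chart.

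Otherwise choose a unit vector $\xi$ which is not an eigenvector of $U_0$. On the open set of $U\in\Ui$ for which $\xi$ is not an eigenvector, let $v(U)$ be the normalization of $U\xi-\langle U\xi,\xi\rangle\xi$. The map $v$ takes values in the unit sphere of $\xi^\perp$, and it is equivariant under conjugation by unitaries fixing $\xi$. The action of these unitaries on the sphere has local sections. Thus there are a neighbourhood $\Omega\cong\ell^2$ of $v_0=v(U_0)$ and a continuous family $(W_w)_{w\in\Omega}$ of unitaries with $W_w\xi=\xi$ and $W_wv_0=w$. Then $(U,w)\mapsto W_wUW_w^*$ is a homeomorphism of $v^{-1}(v_0)\times\Omega$ onto $v^{-1}(\Omega)$.

Let $O$ be the component of $U_0$ in $v^{-1}(\Omega)$. By Proposition \ref{p:absorb} it is open in $\Ui$, and it is a completely metrizable ANR of density at most $\cc$. It has the form $Z\times\ell^2$. We verify (L) and (D) for $O$; property (D) also shows that the density equals $\cc$. The two verifications follow familiar patterns, cf.\ \cite{BC,BR}.

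\emph{Property} (L). Give $Z\times\ell^2$ the sum metric, with $\ell^2$ real, and let $\eps$ be the gauge of the given cover. Let $q_j$ project onto the closed span of the basis vectors $e_j,e_{j+1},\dots$ of $\ell^2$. The sets
\[
O_j=\{(z,u)\mid\|q_ju\|<\eps(z,u)/4\}
\]
form an increasing open cover. Given $n$, take a partition of unity $(\rho_j)_{j\ge n}$ subordinate to $(O_j)_{j\ge n}$. Let $w=w(z,u)$ be the normalization of $\sum_j\rho_j(z,u)e_j$. Looking at the least $j$ with $\rho_j(z,u)>0$, we see that $|\langle u,w\rangle|<\eps/4$. Put $f_n(z,u)=(z,u+\eps w)$. Then
\[
\|q_n(u+\eps w)\|\ge\tfrac34\eps(z,u)\ge\tfrac38\eps(f_n(z,u)).
\]
So the image of $f_n$ misses $O_n$, and the images form a locally finite family.

\emph{Property} (D). Now use the norm metric of $\Ui$, and let $\eps$ be the gauge of the given cover of $O$. We construct $g_\alpha$, $\alpha<\cc$, by transfinite induction. The set $L_\alpha=\bigcup_{\beta<\alpha}g_\beta([0,1]^n)$ has a dense subset $L'$ of cardinality less than $\cc$. Apply Proposition \ref{p:separate} to $f_\alpha$ and $r=(\eps\circ f_\alpha)/26$. The resulting maps $g^\sigma$ take values in $O$ and are close to $f_\alpha$ with respect to the cover.

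For a rational point $x$ of the cube and $U\in L'$, at most one $\sigma$ satisfies $\|g^\sigma(x)-U\|<r(x)^3/240$. This excludes fewer than $\cc$ values of $\sigma$. Let $g_\alpha=g^\sigma$ for a remaining value. By continuity, for all $x$,
\[
\dist(g_\alpha(x),L_\alpha)\ge r(x)^3/240\ge c_0\,\eps(g_\alpha(x))^3,
\]
where $c_0>0$ is an absolute constant; we used $\eps(g_\alpha(x))\le2\eps(f_\alpha(x))$. The gauge is bounded below near each point of $O$. So a small ball about that point meets at most one of the images.

The theorem now follows from (T3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(b) and (c)]
Under (M), $N$ is a finite direct sum of algebras $N_j$ of three kinds: diffuse and $\sigma$-finite, $\cB(H)$ with $H$ separable and infinite-dimensional, or a matrix algebra. In each case $\Csa(N_j)$ is a manifold modelled on $N_j^{\sa}$. This is Corollary \ref{c:diffuse} in the first case, Theorem \ref{t:BH} with (T3) in the second, and obvious in the third. Hence $\Csa(N)$ and its open subset $\CF$ are modelled on $N^{\sa}$. This proves (b).

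If (H) holds as well, $N^{\sa}$ is homeomorphic to an infinite-dimensional Hilbert space, and $\kappa$ is a homotopy equivalence between manifolds modelled on it. So (T5) gives (c).
\end{proof}

\section{Classifying spaces and spectral flow}

\begin{cor}\label{c:group}
Under {\rm(H)}, $\CF(N,J)$ is homotopy equivalent to $\cU_J$. Under {\rm(H)} and {\rm(M)}, it is homeomorphic to the Banach Lie group $\cU_J\times N^{\sa}$.
\end{cor}

\begin{proof}
We show that $\cU_J$ is a deformation retract of $\FU$; for the compact operators compare \cite[Section 6]{KL}. We may assume $J\ne N$. Define $a(U)\in[0,\pi)$ by $2\sin(a(U)/2)=\|I-U\|_{N/J}$. For $0\le a<\pi$, let $\phi_a$ be the odd function on $[-\pi,\pi]$ which vanishes on $[0,a]$ and increases linearly to $\pi$ on $[a,\pi]$. Put $\Phi_a(e^{i\theta})=e^{i\phi_a(\theta)}$. Then $\Phi_{ta(U)}(U)$, $0\le t\le1$, is the required deformation.

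The group $\cU_J\times N^{\sa}$ is modelled on $J^{\sa}\times N^{\sa}$, which has the same density as $N^{\sa}$. Now apply Theorem \ref{t:main}, (T3) and (T5).
\end{proof}

\begin{cor}
Let $H$ be separable and infinite-dimensional, $N=\cB(H)$ and $J=\cK$. Then
\[
\Csa\cong\ell^2(\cc),\qquad\CF\cong\FU\cong\cU_\cK\times\ell^2(\cc).
\]
The inclusion $\mathcal F^{\sa}_*\hookrightarrow\CF$ is homotopic to a homeomorphism.
\end{cor}

\begin{proof}
By Theorem \ref{t:main}, applied with the ideal $N$, and by Kuiper's theorem \cite{Kui}, $\Csa$ is a contractible $\ell^2(\cc)$-manifold. So it is homeomorphic to $\ell^2(\cc)$ by (T5). The statement on $\CF$ follows from Theorem \ref{t:main}(c) and Corollary \ref{c:group}. Finally, $\mathcal F_*^{\sa}$ is open in $\cB(H)^{\sa}$, and its inclusion is a homotopy equivalence by \cite[Theorem C]{Pro}. So (T5) applies again.
\end{proof}

\begin{cor}
Let $N$ be a factor of type $\mathrm{II}_\infty$ with trace $\operatorname{tr}$, and let $J$ be the closed ideal generated by the finite projections. Then $\CF(N,J)$ is path-connected, and
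\[
\pi_n(\CF)\cong K_{n+1}(J)\cong\begin{cases}\R,&n\text{ odd},\\0,&n\text{ even}.\end{cases}
\]
The spectral flow of \cite{Wah} is an isomorphism $\pi_1(\CF)\to\R$.
\end{cor}

\begin{proof}
By Corollary \ref{c:group} we need the homotopy groups of $\cU_J$. Their computation is standard, and we recall it. The ideal $J$ is the closure of the directed union of the $\mathrm{II}_1$ factors $pNp$, with $p\neq0$ finite. Each of these is a corner of another one isomorphic to $M_k(pNp)$, for every $k$. By Bott periodicity,
\[
\pi_n(\cU_J)=\varinjlim_p\pi_n(\cU(pNp))=\varinjlim_pK_{n+1}(pNp)=K_{n+1}(J).
\]
Here $K_1(J)=0$, and the trace identifies $K_0(J)$ with $\R$. The class of a projection $p$ corresponds to the loop $e^{2\pi it}p+I-p$, whose winding number is $\operatorname{tr}p$. So the winding number is an isomorphism $\pi_1(\cU_J)\to\R$.

Let $(T_t)$ be a gap continuous loop based at $I$. Its spectral flow is defined in \cite[Section 4]{Wah} as the winding number of the loop $e^{\pi i(\chi(T_t)+1)}$ in $\cU_J$. Here $\chi$ is odd, continuous and non-decreasing, vanishes only at $0$, and equals $\pm1$ outside a sufficiently small interval. On the other hand, $\kappa(x)=e^{\pi i(\chi_0(x)+1)}$ with $\chi_0=\frac2\pi\arctan$. Linear interpolation between $\chi_0$ and $\chi$ deforms $\kappa(T_t)$, within $\FU$, into Wahl's loop. Since the fundamental group is abelian, this free homotopy shows that spectral flow is the composite of the isomorphisms
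\[
\pi_1(\CF)\xrightarrow{\ \kappa_*\ }\pi_1(\FU)\cong\pi_1(\cU_J)\longrightarrow\R .\qedhere
\]
\end{proof}

\begin{remark}
By Theorem \ref{t:main} and Proposition \ref{p:nec}, the algebra $N=\prod_{n\in\mathbb N}\cB(\ell^2)$ gives a space $\CF$ which has the homotopy type of a manifold but is not locally connected. For $N=\cB(H)$ with $H$ non-separable, $\CF$ again has the homotopy type of $\cU_J$, but it admits no complete metric. So the manifold property is not a formal consequence of the homotopy equivalence.
\end{remark}

\end{document}
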